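\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\He}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathrm E}
\newcommand{\df}{\mathrm d}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[Geodesics in sub-Finsler Lie groups]{Geodesics in sub-Finsler Lie groups: Universality for strictly convex norms and non-existence of optimal transport maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
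\keywords{Sub-Finsler Lie groups, Heisenberg groups, geodesics, branching, Monge problem}

\begin{abstract}
We show that every ordinary differential equation with continuous right-hand side can be realized, after rescaling, as a family of geodesics of a left-invariant metric whose norm is smooth and strictly convex. This can be done in all Finsler Lie groups with large enough coadjoint orbits, and in the sub-Finsler Heisenberg groups. We deduce that Monge's transport problem, which is solvable in every finite-dimensional normed space, can be unsolvable in such groups, both for the distance and for its square. The norms for which this happens are dense. In the Finsler case we also find open sets of points that are joined to the identity by infinitely many geodesics. All these phenomena persist for norms that are uniformly convex of any power type $q>2$.
\end{abstract}

\maketitle
\tableofcontents

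\section{Introduction}

Lie groups with left-invariant sub-Finsler metrics are the non-commutative counterpart of finite-dimensional normed spaces. They appear in Control Theory, in Geometric Group Theory, and as test cases for synthetic Ricci curvature bounds \cite{MR}. Le Donne, Nicolussi Golo, and Paddeu \cite{LNP} recently found that their geodesics may branch even when the norm is strongly convex, provided that it has a corner. They also pointed to the relevance of branching for mass transportation. In this article we ask how wild the geodesics of a left-invariant metric can be, and whether optimal transport maps exist.

Let $(X,d)$ be a metric space, $\mu,\nu$ compactly supported probability measures on $X$, and $r\geq1$. A \emph{plan} is a measure $\pi$ on $X\times X$ with marginals $\mu$ and $\nu$. It is \emph{optimal for the cost $d^r$} if it minimizes $\int d^r\,\df\pi$. \emph{Monge's problem} is the same minimization among plans concentrated on the graph of a map. If $\mu$ has no atoms, the two infima agree \cite{Pr}. Hence Monge's problem is solvable exactly when some optimal plan is induced by a map.

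For absolutely continuous $\mu$, solvability is known in many geometries. In normed spaces it holds \emph{for every norm}: see \cite{CDP} for $r=1$, and \cite{Br,GM,LMX} for $r>1$. It holds on Riemannian manifolds \cite{Mc,FM}, on smooth strongly convex Finsler manifolds \cite{BB,Oh}, and in the sub-Riemannian Heisenberg groups \cite{AR,DPR}. For ideal sub-Finsler manifolds, see \cite{Lin}. For the obstructions that arise in general geodesic spaces, see \cite{BC}. Since a left-invariant metric is analytic in the base point and is specified by a single norm, one might expect the theorems for normed spaces to extend to Lie groups. We show that they do not, even for smooth strictly convex norms.

We measure non-commutativity as follows. Let $G$ be a connected Lie group with Lie algebra $\g$, and $V\subseteq\g$ a subspace. We say that $(G,V)$ satisfies \emph{condition $(R_m)$} if one of the following holds:
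\begin{itemize}
\item[(F)] $V=\g$, and $G$ has a coadjoint orbit of dimension at least $2m$;
\item[(H)] $G$ is a Heisenberg group of dimension at least $2m+1$, and $V$ is its first layer.
\end{itemize}
For example, $(R_3)$ holds for the sub-Finsler Heisenberg group $\He^3$ and, with $V=\g$, for every simple Lie group of dimension at least $8$. Our terminology for norms is in Definition~\ref{def:norms}.

\begin{theorem}\label{thm:monge}
Assume that $(G,V)$ satisfies $(R_3)$. Then every norm on $V$ is a limit of smooth strictly convex norms whose left-invariant distances $d$ have the following properties.
\begin{itemize}
\item[i.] There are a nonempty open set $O\subseteq G$ and smooth embeddings $T_\pm:O\to G$ with disjoint images such that, for every probability measure $\mu$ with compact support in $O$ and every $r>1$, the measure
\begin{equation}\label{eq:split}
\tfrac12(\mathrm{id},T_+)_\#\mu+\tfrac12(\mathrm{id},T_-)_\#\mu
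\end{equation}
is the only optimal plan between its marginals for the cost $d^r$. In particular, Monge's problem for $d^r$ has no solution for some pair of measures with smooth compactly supported densities.
\item[ii.] There are two measures with bounded compactly supported densities such that the optimal plan for the cost $d$ is unique and is not induced by a map.
\item[iii.] With a Haar measure, $(G,d)$ is not essentially non-branching.
\end{itemize}
For every $q>2$, the same holds with $q$-convex norms in place of smooth strictly convex norms.
\end{theorem}

Theorem~\ref{thm:monge} is proved in Section~\ref{sec:proof-monge}. In the Finsler case the range $q>2$ is sharp for the quadratic cost, because optimal maps exist for all $2$-convex norms. Moreover, non-commutativity alone is not enough: in the three-dimensional Finsler Heisenberg group they exist for all strictly convex norms. See Proposition~\ref{prop:positive} for both facts.

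Theorem~\ref{thm:monge} comes from a general principle: left-invariance puts no restriction on the local dynamics of geodesics. Given a compact set $\Lambda\subseteq\R\times\R^{m-1}$ and a continuous map $b:\Lambda\to\R^{m-1}$, we call \emph{trajectory of $(\Lambda,b)$} a $C^1$ curve $\beta$, defined on an interval, such that
\[
(t,\beta(t))\in\Lambda\quad\text{and}\quad\dot\beta(t)=b(t,\beta(t))\qquad\text{for all }t.
\]

\begin{theorem}\label{thm:universal}
Assume that $(G,V)$ satisfies $(R_m)$ with $m\geq2$, and set $n:=\dim G$. Fix a norm $N$ on $V$ and $\delta>0$. Then there are $\eta>0$, smooth coordinates $(t,w,\xi)\in\R\times\R^{m-1}\times\R^{n-m}$ centered at $1_G$ and defined near the cube $U:=[-\eta,\eta]^n$, and a smooth function $\varphi$ with $\partial_t\varphi=1$, with the following property.

For every nonempty compact set $\Lambda\subseteq[-\eta,\eta]^m$ and every continuous $b:\Lambda\to\R^{m-1}$ with $|b|\leq\eta$, there is a smooth strictly convex norm on $V$ such that $\|\cdot\|\leq N\leq(1+\delta)\|\cdot\|$ and, for all distinct $x,y\in U$:
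\begin{itemize}
\item[i.] $\varphi(y)-\varphi(x)\leq d(x,y)$;
\item[ii.] a unit-speed horizontal curve from $x$ to $y$ has length $\varphi(y)-\varphi(x)$ if and only if it is an increasing reparametrization of $t\mapsto(t,\beta(t),\xi)$, where $\xi$ is constant and $\beta$ is a trajectory of $(\Lambda,b)$.
\end{itemize}
If $b$ is $\alpha$-H\"older, with $\alpha\in(0,1)$, then the same conclusions hold for some $\frac2\alpha$-convex norm.
\end{theorem}

Theorem~\ref{thm:universal} is proved in Section~\ref{sec:proof-universal}. The curves in (ii) are geodesics. They are also normal curves, and those issuing from one point all have the same covector, see Remark~\ref{rem:normal}. Thus our branching is of a different nature from that in \cite{LNP}, where the branches have different covectors.

As a second application, we show that strict convexity does not imply that geodesics are unique almost everywhere.

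\begin{theorem}\label{thm:cut}
Let $G$ be a connected Lie group with a coadjoint orbit of dimension at least $4$. Then every norm on $\g$ is a limit of smooth strictly convex norms for which all points of some nonempty open set are joined to $1_G$ by infinitely many geodesics. For every $q>2$, the same holds with $q$-convex norms.
\end{theorem}

Theorem~\ref{thm:cut} is proved in Section~\ref{sec:proof-cut}. We do not classify the groups with coadjoint orbits of dimension at most $4$ for which Monge's problem is always solvable. Our method also says nothing about polyhedral or real-analytic norms.

\subsection{The key idea}
Ma\~n\'e \cite{Ma} observed that the orbits of a vector field $b$ minimize the action of the Lagrangian $|v-b(x)|^2$. A left-invariant metric cannot depend on $x$, so we store the position in the momentum.

We solve the eikonal equation of a scalar product by a smooth function $\varphi$ whose left-trivialized differential $P$ is degenerate: it takes values in a submanifold $M$ of codimension $m-1$ in the unit sphere. At each $p\in M$ there is then an $(m-1)$-dimensional family of hyperplanes that support $M$ at $p$ only. Any continuous choice of such hyperplanes, close to those of the sphere, is realized by the dual ball of a smooth strictly convex norm. The function $\varphi$ is a calibration for all these norms simultaneously, whereas the calibrated direction at $x$ is the one chosen at $P(x)$.

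In an abelian group $P$ would be constant along calibrated curves. Under $(R_m)$ we can arrange that $P$ moves along $m$-dimensional isotropic submanifolds of coadjoint orbits and records the coordinates $(t,w)$. Hence the calibrated direction can be an arbitrary function of $(t,w)$.

\subsection{Outline of the paper}
Section~\ref{sec:convex} constructs norms with prescribed supporting hyperplanes. In Section~\ref{sec:groups} we build the calibration and prove Theorem~\ref{thm:universal}. Section~\ref{sec:ode} contains two planar vector fields whose trajectories split sets of positive area. In Section~\ref{sec:transport} we prove Theorems~\ref{thm:monge} and~\ref{thm:cut}, and we discuss the sharpness of the hypotheses.

\section{Preliminaries in convex analysis}\label{sec:convex}

\subsection{Smooth and uniformly convex norms}

\begin{definition}\label{def:norms}
A norm on a finite-dimensional vector space $V$ is \emph{smooth} if it is $C^\infty$ on $V\setminus\{0\}$. It is \emph{strictly convex} if its unit sphere contains no segment. For $q\geq2$, it is \emph{$q$-convex} if there is $c>0$ such that
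\[
\Big\|\frac{v+v'}2\Big\|\leq1-c\|v-v'\|^q\qquad\text{whenever }\|v\|,\|v'\|\leq1.
\]
\end{definition}

Every $q$-convex norm is strictly convex. A norm is $2$-convex exactly when its energy $\E:=\frac12\|\cdot\|^2$ is a strongly convex function, see \cite{BCL}. These are the \emph{strongly convex} norms of \cite{LNP}. We write $B_N$ for the closed unit ball of a norm $N$, and $N^*$ for the dual norm.

\subsection{Norms with prescribed supporting hyperplanes}
In the next statement $V$ has a scalar product, with norm $|\cdot|$, by which we identify $V^*$ with $V$.

\begin{proposition}\label{prop:norm}
Let $N$ be a norm on $V$ and $\delta>0$. Let $M\subseteq V$ be a smooth submanifold, $M_1\subseteq M$ a compact set, and $S$ a nonempty compact subset of the interior of $M_1$ within $M$. Let $u:S\to V$ be continuous. Assume that, for all $p\in S$ and $p'\in M_1$,
\begin{gather}
\langle p,u(p)\rangle=1,\qquad 0<\langle p',u(p)\rangle\leq1-\tfrac14|p-p'|^2,\label{eq:hyp1}\\
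N^*(p')<1,\qquad N(u(p))<1+\delta.\label{eq:hyp2}
\end{gather}
Then there is a smooth strictly convex norm whose unit ball $B$ satisfies $B_N\cup u(S)\subseteq B\subseteq(1+\delta)B_N$ and, for all $p\in M_1$ and $v\in B$,
\begin{equation}\label{eq:contact}
\langle p,v\rangle\leq1,\quad\text{with equality if and only if $p\in S$ and $v=u(p)$.}
\end{equation}
If $u$ is $\alpha$-H\"older, with $\alpha\in(0,1)$, then there is also a $\frac2\alpha$-convex norm with these properties.
\end{proposition}

\begin{proof}
Set $\Gamma:=u(S)$, and let $D$ be the convex hull of $B_N\cup\Gamma\cup(-\Gamma)$. It is a symmetric convex body in the interior of $(1+\delta)B_N$. By \eqref{eq:hyp1} and \eqref{eq:hyp2}, property \eqref{eq:contact} holds for $v\in B_N\cup\Gamma\cup(-\Gamma)$, and hence for $v\in D$.

\emph{The smooth norm.} Consider the even convex function $h(v):=\max_{p\in M_1}|\langle p,v\rangle|$. On $D$ we have $h\leq1$, with equality exactly on $\Gamma\cup(-\Gamma)$. By \eqref{eq:hyp1}, for $v=u(p)$ the maximum is attained only at the interior point $p$, and it is nondegenerate. By the implicit function theorem, $h$ is smooth on an open neighborhood $\Omega$ of $\Gamma\cup(-\Gamma)$. Choose $\theta\in(0,1)$ such that $h<\theta$ on the compact set $D\setminus\Omega$. Then
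\[
D':=(\Omega\cup\{h<\theta\})\cap\interior\big((1+\delta)B_N\big)
\]
is an open neighborhood of $D$.

Let $\chi:\R\to\R$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi''>0$ on $(0,\infty)$. Let $(\ell_j)_{j\geq1}$ be dense in the polar body of $D$. In the spirit of \cite{AF}, set
\[
\rho(v):=\sum_{j\geq1}2^{-j}\big(\chi(\langle\ell_j,v\rangle-1)+\chi(-\langle\ell_j,v\rangle-1)\big).
\]
The $\ell_j$ are bounded, so $\rho$ is smooth. It is even, convex, nonnegative, and vanishes exactly on $D$. If $v\notin D$, then the $\ell_j$ with $\langle\ell_j,v\rangle>1$ are dense in a nonempty open set, so they span $V$. Thus the Hessian of $\rho$ is positive definite outside $D$.

Choose $C_0$ such that $C_0\rho>1$ outside $D'$, and define
\[
L:=\frac{\chi(h-\theta)}{\chi(1-\theta)}+C_0\rho,\qquad B:=\{L\leq1\}.
\]
The function $L$ is even and convex, and $D\subseteq B\subseteq D'$. It is smooth on $D'$, because the first summand vanishes on $\{h<\theta\}$. Since $L(0)=0$, convexity gives $\df_vL(v)\geq1$ for $v\in\partial B$. Hence $B$ is the unit ball of a smooth norm.

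On $B$ we have $h\leq1$. If $v\in B$ and $h(v)=1$, then $\rho(v)=0$, that is, $v\in D$. This proves \eqref{eq:contact}.

Suppose that $\partial B$ contains a nontrivial segment. Both summands of $L$ are affine on it, so it lies in $D$. There $L=1$ forces $h=1$, so its midpoint is $\pm u(p)$ for some $p\in S$. This is impossible, since $u(p)$ is the only maximizer of $\langle p,\cdot\rangle$ on $D$. Thus the norm is strictly convex.

\emph{The $q$-convex norm.} Let $q:=2/\alpha$. For $p\in M_1$ choose a nearest point $\bar p\in S$. For $c>0$ set
\[
L_0(v):=\frac{N(v)}{1+\delta}+c|v|^q,\qquad L_1(v):=\sup_{p\in M_1}\big(\langle p,v\rangle+c|v-u(\bar p)|^q\big).
\]
Now define $L(v):=\max\{L_0(v),L_1(v),L_1(-v)\}$ and $B:=\{L\leq1\}$. For $p\in M_1$ and $p'\in S$ we have
\[
|u(p')-u(\bar p)|^q\leq C|p'-\bar p|^2\leq4C|p'-p|^2\leq16C\big(1-\langle p,u(p')\rangle\big).
\]
So $L_1\leq1$ on $\Gamma$ if $c$ is small. Moreover, $\langle p,v\rangle$ has a maximum smaller than $1$ for $p\in M_1$ and $v\in B_N\cup(-\Gamma)$, and so does $N/(1+\delta)$ on $D$. Hence $D\subseteq B\subseteq(1+\delta)B_N$ for small $c$. If $v\in B$ and $p\in M_1$, then $\langle p,v\rangle\leq1$. Equality forces $v=u(\bar p)$, and then $p=\bar p$ by \eqref{eq:hyp1}. This proves \eqref{eq:contact}.

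By the parallelogram law, $|\frac{v+v'}2|^q+|\frac{v-v'}2|^q\leq\frac12(|v|^q+|v'|^q)$. Applying this to each function in the definition of $L$, we get $L(\frac{v+v'}2)\leq1-c|\frac{v-v'}2|^q$ for $v,v'\in B$. As $L$ is Lipschitz on bounded sets, the distance from $\frac{v+v'}2$ to $\partial B$ is at least a constant times $|v-v'|^q$. Thus the norm with unit ball $B$ is $q$-convex.
\end{proof}

\section{Calibrations in sub-Finsler Lie groups}\label{sec:groups}

Let $G$ be a connected Lie group and $V\subseteq\g$ a bracket-generating subspace with a norm. An absolutely continuous curve $\gamma$ is \emph{horizontal} if its \emph{control} $v:=\df L_\gamma^{-1}\dot\gamma$ lies in $V$ almost everywhere. Its length is $\int\|v\|$. The infimum of lengths defines a left-invariant distance $d$, which is proper and geodesic. By a \emph{geodesic} we always mean a length-minimizing curve with constant speed. Following \cite{LNP}, the curve $\gamma$ is \emph{normal with covector} $\lambda\in\g^*$ if, for almost every $s$, the covector $\lambda\Ad_{\gamma(s)}|_V$ is a subgradient of $\E$ at $v(s)$.

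In the rest of this section $(G,V)$ satisfies $(R_m)$, and $N$ and $\delta$ are fixed.

\subsection{Commuting Hamiltonians}
On $\g^*$ we use the Lie--Poisson bracket
\[
\{f,f'\}(p):=\langle p,[\df_pf,\df_pf']\rangle.
\]
In case (F), set $\A:=\g^*$. In case (H), write $\g=V\oplus\R Z$ with $Z$ central, and set $\A:=\{p\in\g^*:\langle p,Z\rangle=1\}$. In both cases, restriction identifies $\A$ with $V^*$. We extend functions on $\A$ to $\g^*$ as functions of $p|_V$, so that their differentials lie in $V$. The set $\A$ is a Poisson submanifold of $\g^*$, and its rank at $p$ is the rank of the skew form $\omega_p:=\langle p,[\cdot,\cdot]\rangle$ on $V$. By $(R_m)$ this rank is at least $2m$ somewhere, hence on a dense open subset of $\A$.

We use the following case of the Carath\'eodory--Jacobi--Lie theorem \cite[Theorem~2.1]{LMV}. Let $F$ be a smooth function on a Poisson manifold that vanishes at a point where its Hamiltonian vector field is nonzero. Then there are coordinates $(F,W,z_1,z_2,\dots)$ centered at that point such that $\{F,W\}=1$, $\{F,z_i\}=\{W,z_i\}=0$, and the brackets $\{z_i,z_j\}$ depend only on $z$.

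\begin{lemma}\label{lem:darboux}
There is a scalar product on $V$, by which we identify $\A\cong V^*\cong V$, and there is $p_0\in\A$ with
\[
|p_0|=1,\qquad N^*(p_0)<1,\qquad N(p_0)<1+\delta,
\]
such that the following holds. Near $p_0$ there are smooth functions $F_i,W_i$ on $\A$, for $0\leq i<m$, that vanish at $p_0$ and satisfy
\begin{equation}\label{eq:canonical}
F_0(p)=\tfrac12(|p|^2-1),\qquad\{F_i,F_j\}=0,\qquad\{F_i,W_j\}=\delta_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
The pairs $(p,v)\in\A\times V$ with $N^*(p)<1$ and $N(v)<(1+\delta)\langle p,v\rangle$ form a nonempty open set. So there is such a pair $(p_0,v_0)$ for which $\omega_{p_0}$ has rank at least $2m$ and $v_0\notin\ker\omega_{p_0}$. Rescale $v_0$ so that $\langle p_0,v_0\rangle=1$. Choose a scalar product for which $v_0$ is a unit vector orthogonal to $\ker p_0|_V$. Then $p_0$ is identified with $v_0$.

Since $\df_{p_0}F_0=v_0$, the Hamiltonian vector field of $F_0$ is nonzero at $p_0$. The theorem above gives $W_0$, together with a Poisson structure in the variables $z$ whose rank at the origin is at least $2m-2$. We take as $F_1$ one of the $z_i$ with nonzero Hamiltonian vector field at the origin, and repeat the argument in the variables $z$. After $m$ steps we obtain \eqref{eq:canonical}.
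\end{proof}

By \eqref{eq:canonical}, the differentials of the $F_i$ are independent. Thus, near $p_0$, the set
\[
M:=\{p\in\A:F_0(p)=\dots=F_{m-1}(p)=0\}
\]
is a submanifold of the unit sphere.

\subsection{A degenerate solution of the eikonal equation}
The next lemma is an application of Jacobi's method for systems in involution.

\begin{lemma}\label{lem:hj}
There is a smooth function $\varphi$ near $1_G$ such that $P(x):=\df_x\varphi\circ\df L_x$ defines a submersion into $M$, with $P(1_G)=p_0$. Moreover, there are coordinates $(x_0,\dots,x_{n-1})$ centered at $1_G$ such that
\begin{equation}\label{eq:chart}
x_i=W_i(P(x))\quad\text{and}\quad\partial_{x_i}=\df L_x\big(\df_{P(x)}F_i\big),\qquad\text{for }0\leq i<m.
\end{equation}
\end{lemma}

\begin{proof}
In case (F), set $k:=m$. In case (H), set $k:=m+1$ and $F_m(p):=\langle p,Z\rangle-1$. Then $M$ is the common zero set of $F_0,\dots,F_{k-1}$ in $\g^*$, and these functions have independent differentials. They commute on a whole neighborhood of $p_0$ in $\g^*$. Indeed, in case (H), the function $F_m$ commutes with everything, while for $i,j<m$ the bracket $\{F_i,F_j\}$ is the product of $\langle p,Z\rangle$ and a function of $p|_V$, which vanishes by \eqref{eq:canonical}.

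Identify $T^*G$ with $G\times\g^*$ by left translations. The Hamiltonian vector fields $\vec F_i$ of the functions $(x,p)\mapsto F_i(p)$ commute, are tangent to $G\times M$, and project to $\df L_x(\df_pF_i)$.

Let $\mathfrak s\subseteq\g$ be a complement of the span of $\df_{p_0}F_0,\dots,\df_{p_0}F_{k-1}$, with a scalar product $(\cdot,\cdot)$. Let $\Sigma$ be a small neighborhood of $1_G$ in $\exp(\mathfrak s)$, and define on it
\[
\varphi_0(\exp X):=\langle p_0,X\rangle+\tfrac12(X,X).
\]
The restriction map $T_{p_0}M\to\mathfrak s^*$ is an isomorphism. By the implicit function theorem, there is a smooth $P:\Sigma\to M$ with $P(1_G)=p_0$ such that the covector $(x,P(x))$ restricts to $\df_x\varphi_0$ on $T_x\Sigma$. Differentiating this relation at $1_G$, we get
\[
\langle\df_{1_G}P(X),Y\rangle=(X,Y)+\tfrac12\langle p_0,[X,Y]\rangle,\qquad X,Y\in\mathfrak s.
\]
The right-hand side is positive for $X=Y\neq0$. Hence $\df_{1_G}P:\mathfrak s\to T_{p_0}M$ is an isomorphism.

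The graph of $P$ over $\Sigma$ is isotropic, because the Liouville form restricts to $\df\varphi_0$ on it. Let $\mathcal L\subseteq G\times M$ be its image under the small-time flows of the $\vec F_i$. Near $(1_G,p_0)$, this is an $n$-dimensional submanifold that projects diffeomorphically to a neighborhood of $1_G$. It is Lagrangian, since the flows are symplectic and the $\vec F_i$ are symplectically orthogonal to $G\times M$. Therefore $\mathcal L$ is the graph of some $\df\varphi$. This extends $P$ to a submersion from a neighborhood of $1_G$ into $M$.

The fields $\vec F_i$ are tangent to $\mathcal L$, so their projections $Z_i(x):=\df L_x(\df_{P(x)}F_i)$ commute. Regard $X,Y\in\g$ as left-invariant vector fields. From $\langle P,Y\rangle=Y\varphi$ we obtain
\[
\langle XP,Y\rangle-\langle YP,X\rangle=\langle P,[X,Y]\rangle.
\]
Fix $x$ and take $X:=\df_{P(x)}F_i$. Then $\langle YP,X\rangle=Y(F_i\circ P)=0$ at $x$. Thus
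\begin{equation}\label{eq:euler}
\langle Z_iP,Y\rangle=\langle P,[\df_PF_i,Y]\rangle,\qquad\forall Y\in\g.
\end{equation}
In particular, $Z_i(W_j\circ P)=\{F_i,W_j\}\circ P=\delta_{ij}$ for $i,j<m$. We complete the functions $W_j\circ P$ to a coordinate system by $n-m$ independent first integrals of $Z_0,\dots,Z_{m-1}$. This gives \eqref{eq:chart}.
\end{proof}

\subsection{Realization of differential equations}\label{sec:proof-universal}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take $\varphi$, $P$, and the coordinates of Lemma~\ref{lem:hj}. Set $t:=x_0$ and $w:=(x_1,\dots,x_{m-1})$, and let $\xi$ be the remaining coordinates. Write $W:=(W_0,\dots,W_{m-1})$, so that $(t,w)=W\circ P$. By \eqref{eq:chart}, we have $\partial_t\varphi=\langle P,\df_PF_0\rangle=|P|^2=1$.

Let $M_1$ be a small compact neighborhood of $p_0$ in $M$. For $p\in M_1$ and small $a\in\R^{m-1}$, set
\[
v(p,a):=p+\sum_{j=1}^{m-1}a_j\,\df_pF_j,\qquad\hat v(p,a):=\frac{v(p,a)}{\langle p,v(p,a)\rangle}.
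\]
For $p,p'\in M_1$ we have $\langle p'-p,p\rangle=-\frac12|p-p'|^2$, since both are unit vectors. Since $F_j(p)=F_j(p')$, Taylor's formula gives $|\langle p'-p,\df_pF_j\rangle|\leq C|p-p'|^2$. Hence there is $\eta_0>0$ such that
\[
\langle p',\hat v(p,a)\rangle\leq1-\tfrac14|p-p'|^2,\qquad\text{for }|a|\leq\eta_0.
\]
As $\hat v(p_0,0)=p_0$, we may shrink $M_1$ and $\eta_0$ so that also $\langle p',\hat v(p,a)\rangle>0$, $N^*(p')<1$, and $N(\hat v(p,a))<1+\delta$.

Fix a compact coordinate cube $U'$ centered at $1_G$ such that $P(U')$ lies in the interior of $M_1$. Choose $\eta\in(0,\eta_0]$ so small that $U\subseteq\interior U'$, and that every horizontal curve that starts in $U$ and leaves $U'$ has $N$-length greater than $(1+\delta)(\max_U\varphi-\min_U\varphi)$. None of these choices involves $\Lambda$ or $b$.

Given $(\Lambda,b)$, define
\[
S:=\{p\in P(U'):W(p)\in\Lambda\},\qquad u(p):=\hat v\big(p,b(W(p))\big).
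\]
The hypotheses of Proposition~\ref{prop:norm} hold, and $u$ is $\alpha$-H\"older if $b$ is. Let $\|\cdot\|$ be either of the norms given by that proposition.

Let $\gamma$ be a unit-speed horizontal curve from $x$ to $y$, with control $v$. If $\gamma$ leaves $U'$, then its length exceeds $\varphi(y)-\varphi(x)$ by the choice of $\eta$. Otherwise, \eqref{eq:contact} gives
\[
\frac{\df}{\df s}\varphi(\gamma(s))=\langle P(\gamma(s)),v(s)\rangle\leq1\qquad\text{for a.e. }s.
\]
This proves (i). Moreover, the length of $\gamma$ equals $\varphi(y)-\varphi(x)$ if and only if $\gamma$ stays in $U'$ and satisfies $P(\gamma)\in S$ and $v=u(P(\gamma))$ almost everywhere. By \eqref{eq:chart}, this says that $(t,w)\circ\gamma$ takes values in the closed set $\Lambda$, and that $\dot\gamma$ is the unit vector in the direction of
\[
\partial_t+\sum_{j=1}^{m-1}b_j(t,w)\,\partial_{w_j}.
\]
This is (ii).
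\end{proof}

\begin{remark}\label{rem:normal}
Along a curve as in (ii), the control $v$ is a combination of the $\df_PF_i$. So \eqref{eq:euler} gives $\frac{\df}{\df s}P(\gamma)=P(\gamma)\ad_v$. Hence $P(\gamma)=\lambda\Ad_\gamma$ with $\lambda:=P(x)\Ad_x^{-1}$, and $\gamma$ is normal with a covector that depends only on its initial point $x$.
\end{remark}

\section{Branching of trajectories in the plane}\label{sec:ode}

In this section $Q:=[0,1]^2$.

\subsection{Splitting every point of a square}
The first construction is a dyadic cascade of the kind introduced by Aizenman \cite{Ai}. H\"older cascades with non-unique trajectories on a set of full measure are due to Kumar \cite{Ku}, see also \cite{CK}. We need a version in which all possible endpoints are known. Set $e:=(2,0)$.

\begin{lemma}\label{lem:square}
There are a compact set $\Lambda\subseteq[-1,6]\times\R^2$ and a map $b:\Lambda\to\R^2$, which is $\alpha$-H\"older for every $\alpha<1$, with the following property. For $t\in[-1,0]$, $t'\in[3,6]$, $w\in Q$, and $w'\in\R^2$, there is a trajectory with $\beta(t)=w$ and $\beta(t')=w'$ if and only if $w'=w\pm e$. These trajectories are constant on $[t,0]$.
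\end{lemma}

\begin{proof}
Let $D_-$ and $D_+$ be closed discs in the interiors of the left and right halves of $Q$. For a dyadic square $Q'=c+2^{-k}Q\subseteq Q$, set $D_\pm(Q'):=c+2^{-k}D_\pm$. The eight discs with $k=1$ are disjoint. There is a smooth time-dependent vector field $a$, compactly supported in $(0,1)\times\interior Q$, whose flow from time $0$ to time $1$ maps each of these discs $D_\pm(Q')$ into $D_\pm$. Indeed, take a compactly supported isotopy that moves the eight centers to interior points of the prescribed discs, and precede it by one that shrinks each disc towards its center.

Set $t_k:=1/(k+1)$ and $\delta_k:=t_k-t_{k+1}$, for $k\geq0$. For $t\in[t_{k+1},t_k]$ and $w$ in a dyadic square $c+2^{-k}Q$, define
\[
b_k(t,w):=\frac{2^{-k}}{\delta_k}\,a\Big(\frac{t-t_{k+1}}{\delta_k},\,2^k(w-c)\Big),
\]
and set $b_k:=0$ elsewhere. The field $b_k$ is smooth, is bounded by $C(k+1)^22^{-k}$, and has Lipschitz constant at most $C(k+1)^2$. So its $\alpha$-H\"older norm is at most $C(k+1)^22^{-k(1-\alpha)}$. Hence $b_*:=\sum_kb_k$ is $\alpha$-H\"older for all $\alpha<1$. It is smooth for $t>0$ and vanishes for $t\notin(0,1)$.

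We claim that, for each $w\in Q$ and each sign, there is an integral curve $\beta:[0,1]\to Q$ of $b_*$ with $\beta(0)=w$ and $\beta(1)\in D_\pm$. Choose nested dyadic squares $Q_k\ni w$ of side $2^{-k}$. Let $\beta_k$ be an integral curve with $\beta_k(t_k)\in D_\pm(Q_k)$. By the choice of $a$, we have $\beta_k(t_j)\in D_\pm(Q_j)$ for all $j\leq k$, and in particular $\beta_k(1)\in D_\pm$. For $t\leq t_k$ the field vanishes on $\partial Q_k$, so $\beta_k(0)\in Q_k$. The claim follows from the Arzel\`a--Ascoli theorem.

Let $\sigma:[1,2]\to[0,1]$ be smooth, equal to $0$ near $1$ and to $1$ near $2$. We define $\Lambda$ and $b$ in three pieces:
\begin{align*}
b(t,w)&:=b_*(t,w),&&t\in[-1,1],\ w\in Q;\\
b(t,w\pm\sigma(t)e)&:=\pm\sigma'(t)e,&&t\in[1,2],\ w\in D_\pm;\\
b(t,w\pm e)&:=-b_*(3-t,w),&&t\in[2,6],\ w\in Q.
\end{align*}
The middle piece consists of two disjoint compact tubes, and there $b$ extends to a smooth field supported in $(1,2)\times\R^2$. Thus $b$ is $\alpha$-H\"older for all $\alpha<1$.

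Consider a trajectory from $(t,w)$ that is defined up to time $t'$. It is constant up to time $0$. To remain in $\Lambda$ after time $1$, it must satisfy $\beta(1)\in D_\pm$, and then $\beta(2)=\beta(1)\pm e$. On $[2,3)$ the field is smooth, so uniqueness gives $\beta(s)=\beta(3-s)\pm e$. Hence $\beta=w\pm e$ on $[3,t']$. By the claim, both signs occur.
\end{proof}

\subsection{A set of branching points with positive area}
In Lemma~\ref{lem:square}, all branching takes place at time $0$. This is not enough for the cost $d$, since in that case mass can be exchanged for free along a geodesic. We need the branching points themselves to have positive measure. The construction below is related to Katok's example \cite{Mi}, to the Nikodym set in \cite{AKP}, and to the level sets in \cite{ABC}. Write $w=(y,z)$ and consider the reflections
\[
R_+(y,z):=(2-y,z),\qquad R_-(y,z):=(-y,z).
\]

\begin{lemma}\label{lem:cantor}
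Let $\alpha\in(0,1)$. There are a compact set $K\subseteq\interior Q$ of positive area, a compact set $\Delta\subseteq\R^2$ containing $K$, and an $\alpha$-H\"older field $b:\Delta\to\R^2$ such that, for every $w\in K$:
\begin{itemize}
\item[i.] for each sign, an integral curve of $b$ in $\Delta$ goes from $w$ to $R_\pm w$ in time $1$;
\item[ii.] if an integral curve of $b$ in $\Delta$ goes from $w$ to $w'\in R_+K\cup R_-K$ in time $T\geq0$, then $w'\in\{R_+w,R_-w\}$ and $T\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the model.} Let $\epsilon\in(0,\frac1{20}]$ and $a:=(1-7\epsilon)/2$. Set
\[
J_1=J_2:=[3\epsilon,3\epsilon+a],\qquad J_3=J_4:=[1-3\epsilon-a,1-3\epsilon].
\]
The gap between these two intervals has length $\epsilon$. Let $\vartheta:[0,1]\to[0,1]$ be smooth, equal to $0$ to the left of the gap and to $1$ to its right, with $|\vartheta'|\leq C/\epsilon$ and $|\vartheta''|\leq C/\epsilon^2$. Define
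\[
h_1=h_2:=(1-\vartheta)a+\vartheta\epsilon,\qquad h_3=h_4:=(1-\vartheta)\epsilon+\vartheta a,\qquad c_i:=i\epsilon+\sum_{j<i}h_j.
\]
For $i=1,\dots,4$, consider the \emph{strip}
\[
A_i:=\{(y,\,c_i(y)+\zeta h_i(y)):y,\zeta\in[0,1]\}\subseteq Q.
\]
We call \emph{leaves} its curves $\zeta=\mathrm{const}$. The strips are separated from each other, and from the top and bottom of $Q$, by vertical gaps of size $\epsilon$. Their boundaries have slope at most $C/\epsilon$, so their mutual distances are at least $\epsilon^2/C$. The part of $A_i$ over $J_i$ is a square of side $a$. We call these four squares the \emph{children} of $Q$.

Let $\psi(s):=c\,(s(1-s))^\alpha$, with $c$ such that $\int_0^1\df s/\psi=1$. Writing $J_i=[y_0,y_1]$, set
\[
v_i(y):=\begin{cases}-y_0\,\psi(y/y_0),&y\in[0,y_0],\\0,&y\in J_i,\\(1-y_1)\,\psi\big(\frac{y-y_1}{1-y_1}\big),&y\in[y_1,1].\end{cases}
\]
On $A_i$ define $b^\epsilon:=v_i(y)\,(1,\,c_i'(y)+\zeta h_i'(y))$. This field is tangent to the leaves and points away from the child. The integral of $1/|v_i|$ over each of $[0,y_0]$ and $[y_1,1]$ equals $1$.

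The field $b^\epsilon$ vanishes on the children and for $y\in\{0,1\}$. Set $b^\epsilon:=0$ outside $\interior Q$. The functions $v_i$ are uniformly $\alpha$-H\"older, and $\zeta=(z-c_i)/h_i$ with $h_i\geq\epsilon$. By the separation of the strips, $b^\epsilon$ therefore has $\alpha$-H\"older norm at most $C\epsilon^{-C}$ on its domain. We extend it to $\R^2$ with a bound of the same form, applying McShane's extension to each component.

\emph{Step 2: iteration.} For $k\geq1$, set $\epsilon_k:=1/(20k^2)$ and $\delta_k:=1/(2k(k+1))$, so that $\sum_k\delta_k=\frac12$. Let $Q$ be the square of generation $0$. Inside each square of generation $k-1$, place by homothety the model with $\epsilon=\epsilon_k$. The children are the squares of generation $k$. Their side is $\ell_k:=2^{-k}\prod_{j\leq k}(1-7\epsilon_j)$. Let $K$ be the set of points that lie in a square of every generation. Its area is $\prod_j(1-7\epsilon_j)^2>0$.

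On each square $c+\ell_{k-1}Q$ of generation $k-1$, set
\[
b_k(w):=\frac{\ell_{k-1}}{\delta_k}\,b^{\epsilon_k}\Big(\frac{w-c}{\ell_{k-1}}\Big),
\]
and set $b_k:=0$ elsewhere. The $\alpha$-H\"older norm of $b_k$ is at most $Ck^C2^{-k(1-\alpha)}$. Hence $b:=\sum_kb_k$ is $\alpha$-H\"older. At each point at most one summand is nonzero.

\emph{Step 3: the set $\Delta$.} Let $Q_k\subseteq Q_{k-1}\subseteq\dots\subseteq Q_0=Q$ be nested squares of successive generations. Prolong $Q_k$ to the left and to the right, along the leaves of its strip, up to the sides of $Q_{k-1}$. Prolong the resulting set along the leaves of the strip of $Q_{k-1}$, up to the sides of $Q_{k-2}$, and so on. We obtain a compact set $\hat Q_k$ whose vertical section over each $y\in[0,1]$ is a nonempty interval. The length of this interval is at most $\ell_k$, because $h_i\leq a$ in every model. We have $\hat Q_k\subseteq\hat Q_{k-1}$. Distinct squares of the same generation have disjoint prolongations: inside their last common ancestor these lie in different strips, and following leaves preserves disjointness.

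For $w\in K$, let $\Delta_w:=\bigcap_k\hat Q_k$, where the $Q_k$ are the squares containing $w$. This is the graph of a continuous function on $[0,1]$, and it meets $K$ only at $w$. The union $\Delta_0$ of these graphs is compact, and the graphs are its connected components. The set $\Delta_w\cap(Q_{k-1}\setminus Q_k)$ consists of two arcs of leaves, one on each side of $Q_k$. On each arc $b=b_k$, so $b$ is tangent to the arc, points away from $w$, and vanishes only at its ends. The time needed to cross the open arc is $\delta_k$.

Set $\Delta:=\Delta_0\cup R_+\Delta_0\cup R_-\Delta_0$. Writing $b=(b^y,b^z)$, we define $b$ on the reflected sets by $b(R_\pm w):=(b^y(w),-b^z(w))$ for $w\in\Delta_0$. Since $b$ vanishes for $y\in\{0,1\}$, the result is $\alpha$-H\"older on $\Delta$. The reflection of an integral curve in $\Delta_0$, run backwards, is again an integral curve.

\emph{Step 4: integral curves.} The component of $\Delta$ through $w\in K$ is a graph over $[-1,2]$. It meets $R_+K\cup R_-K$ only at $R_+w$ and $R_-w$. Up to a countable set, the part of this graph between $w$ and $R_\pm w$ is a disjoint union of open arcs on which $b$ is nonzero, tangent, and directed towards $R_\pm w$. Their crossing times add up to $2\sum_k\delta_k=1$. Every integral curve from $w$ to $R_\pm w$ must cross all these arcs, which proves (ii).

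Crossing the arcs in order and without pauses gives a continuous curve on $[0,1]$. It solves the equation outside a countable set of times. Since $b$ is continuous and bounded, it solves the equation everywhere. This proves (i).
\end{proof}

\section{Optimal transport and uniqueness of geodesics}\label{sec:transport}

\subsection{Absence of optimal maps}\label{sec:proof-monge}
Recall from \cite{RS} that a metric measure space is \emph{essentially non-branching} if every quadratic optimal dynamical plan between absolutely continuous measures is concentrated on a set of geodesics no two of which agree on an initial interval.

\begin{proof}[Proof of Theorem~\ref{thm:monge}]
Fix a norm $N$ on $V$ and $\delta>0$. Let $\eta$, $\varphi$, and the coordinates be given by Theorem~\ref{thm:universal} with $m=3$. Take $\alpha:=2/q$ in the $q$-convex case, and any $\alpha\in(0,1)$ in the smooth case.

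Consider the field of Lemma~\ref{lem:square}, and the field of Lemma~\ref{lem:cantor} regarded as time-independent on $[0,2]\times\Delta$. Translate the latter in $w$, together with $K$ and $R_\pm$, so that the two domains are disjoint. Their union is a pair $(\Lambda,b)$ with $b$ $\alpha$-H\"older, and each trajectory stays in one of the two parts.

Rescale this pair by $(t,w)\mapsto(\tau t,\kappa w)$, where $\tau:=\eta/6$. Velocities are multiplied by $\kappa/\tau$. For small $\kappa>0$, Theorem~\ref{thm:universal} applies to the rescaled pair and gives a norm within a factor $1+\delta$ of $N$. From now on we write $(t,w)$ for the coordinates $(t/\tau,w/\kappa)$ on $U$. Then
\[
\varphi=\tau t+\varphi_1(w,\xi),
\]
where $\varphi_1$ is $C\kappa$-Lipschitz in $w$, with $C$ independent of $\kappa$. We take $\kappa$ so small that $2C\kappa<\tau$. Since geodesics exist, for $x=(t,w,\xi)$ and $x'=(t',w',\xi')$ distinct in $U$ we have
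\begin{equation}\label{eq:tight}
\begin{gathered}
d(x,x')\geq\varphi(x')-\varphi(x),\text{ with equality if and only if $\xi=\xi'$, $t<t'$,}\\
\text{and some trajectory of $(\Lambda,b)$ has $\beta(t)=w$ and $\beta(t')=w'$.}
\end{gathered}
\end{equation}

\emph{Proof of (i).} Set $O:=(-1,0)\times\interior Q\times(-\eta,\eta)^{n-3}$ and
\[
T_\pm(t,w,\xi):=\Big(t+5-\frac{\varphi_1(w\pm e,\xi)-\varphi_1(w,\xi)}\tau,\ w\pm e,\ \xi\Big).
\]
These are smooth embeddings with disjoint images in $\{3<t<6\}$, and $\varphi\circ T_\pm=\varphi+5\tau$. By \eqref{eq:tight} and Lemma~\ref{lem:square}, we have $d(x,T_\pm x)=5\tau$ for all $x\in O$. So the plan \eqref{eq:split} has cost $(5\tau)^r$.

Let $\nu$ be its second marginal, and let $\pi$ be any plan from $\mu$ to $\nu$. Jensen's inequality and \eqref{eq:tight} give
\[
\int d^r\,\df\pi\geq\Big(\int d\,\df\pi\Big)^r\geq\Big(\int\varphi\,\df\nu-\int\varphi\,\df\mu\Big)^r=(5\tau)^r.
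\]
Thus \eqref{eq:split} is optimal. If $\pi$ is optimal too, then both inequalities are equalities. Since $r>1$, it follows that $d(x,x')=\varphi(x')-\varphi(x)=5\tau$ for $\pi$-almost every $(x,x')$. By \eqref{eq:tight} and Lemma~\ref{lem:square}, we get $\xi'=\xi$ and $w'=w\pm e$. The value of $\varphi(x')$ then determines $t'$, so $x'=T_\pm x$.

The maps $T_\pm$ are injective and have disjoint images. Hence $x$ is a fixed function of $x'$, and $\pi$ is determined by $\nu$. Therefore $\pi$ is the plan \eqref{eq:split}, which is not induced by a map. If $\mu$ has a smooth density, then so does $\nu$.

\emph{Proof of (ii).} Let $\mu$ be the normalized Lebesgue measure, in our coordinates, on $[0,1]\times K\times[-\eta,\eta]^{n-3}$. Set
\[
T'_\pm(t,w,\xi):=(t+1,R_\pm w,\xi).
\]
Let $\pi_0$ be the plan \eqref{eq:split} built from $T'_\pm$, and let $\nu$ be its second marginal. Both $\mu$ and $\nu$ have bounded densities. By Lemma~\ref{lem:cantor}(i), equality holds in \eqref{eq:tight} $\pi_0$-almost everywhere. So the minimal cost is $\int\varphi\,\df\nu-\int\varphi\,\df\mu$, and equality holds in \eqref{eq:tight} almost everywhere for every optimal plan $\pi$.

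By Lemma~\ref{lem:cantor}(ii), $\pi$-almost every pair satisfies $\xi'=\xi$, $w'=R_\pm w$, and $t'-t\geq1$. On the other hand,
\[
\int(t'-t)\,\df\pi=\int t\,\df\nu-\int t\,\df\mu=1.
\]
Hence $t'=t+1$, that is, $x'=T'_\pm x$ almost everywhere. As in (i), we conclude that $\pi=\pi_0$.

\emph{Proof of (iii).} Take $\mu$ as in (i), with a smooth density. Choose geodesics $\gamma_x^\pm:[0,1]\to G$ from $x$ to $T_\pm x$, measurably in $x$. They have the same length. By Theorem~\ref{thm:universal}(ii) and Lemma~\ref{lem:square}, both follow $\partial_t$ until $t=0$, so they agree on an initial interval. The dynamical plan $\frac12\int(\delta_{\gamma_x^+}+\delta_{\gamma_x^-})\,\df\mu(x)$ is optimal by (i). Every set of full measure for it contains both $\gamma_x^+$ and $\gamma_x^-$ for $\mu$-almost every $x$.
\end{proof}

\subsection{An open set with infinitely many geodesics}\label{sec:proof-cut}

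\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Fix $N$, $\delta$, and $\alpha$ as in the previous proof. We use Theorem~\ref{thm:universal} with $m=2$ and $V=\g$, together with the objects of Lemma~\ref{lem:hj}. For $x=(t,w,\xi)$ near $1_G$ and small $s,r\in\R$, define
\[
\Xi(x,s,r):=\log\big(x^{-1}\cdot(t+s,\,w+r,\,\xi)\big)\in\g.
\]
By \eqref{eq:chart}, we have
\[
\Xi(x,s,r)=s\,P(x)+r\,\df_{P(x)}F_1+R(x,s,r),
\]
where $R$ is smooth and vanishes to second order along $\{s=r=0\}$. As $x\to1_G$, $s\to0^+$, and $r/s\to0$, we obtain
\[
\partial_s\Xi\to\df_{p_0}F_0,\qquad\partial_r\Xi\to\df_{p_0}F_1,\qquad s^{-1}\df_x\Xi\to\df_{1_G}P.
\]
The image of $\df_{1_G}P$ is $T_{p_0}M$, which is the orthogonal complement of the first two limits. Hence there is $\epsilon\in(0,\eta/2)$ such that $\Xi$ is a submersion at $\mathbf z_\kappa:=((0,-2\kappa,0),\,\epsilon,\,4\kappa)$ for all small $\kappa>0$.

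Choose $\tau>0$ with $\tau\int_{-3}^3|w^2-1|^{-\alpha}\df w<\epsilon/2$. For small $\kappa$, apply Theorem~\ref{thm:universal} to
\[
\Lambda:=[-\eta,\eta]\times[-3\kappa,3\kappa],\qquad b(t,w):=\frac\kappa\tau\,\Big|\frac{w^2}{\kappa^2}-1\Big|^\alpha.
\]
Let $(x,s,r)$ be close to $\mathbf z_\kappa$. A trajectory that does not pause goes from $w<-\kappa$ to $w+r>\kappa$ in time less than $s$. The remaining time can be divided arbitrarily between pauses at the two zeros $\pm\kappa$ of $b$. So there are infinitely many geodesics from $x$ to $(t+s,w+r,\xi)$. By left-invariance, there are infinitely many from $1_G$ to $\exp\Xi(x,s,r)$. These points fill a neighborhood of $\exp\Xi(\mathbf z_\kappa)$.
\end{proof}

\subsection{Presence of optimal maps}
We finish with the positive statements announced in the introduction. The argument is that of McCann \cite{Mc}. It uses the following fact from \cite[Section~3.2]{LNP}: for a strongly convex norm, a normal curve is determined by its initial point and its covector.

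\begin{proposition}\label{prop:positive}
Let $G$ be a connected Lie group with a norm on $V=\g$. Assume either that the norm is $2$-convex, or that it is strictly convex and $G$ is the three-dimensional Heisenberg group. Then, for compactly supported probability measures $\mu,\nu$ with $\mu$ absolutely continuous, the optimal plan for the cost $d^2$ is unique and is induced by a map. Moreover, almost every point is joined to $1_G$ by a unique geodesic.
\end{proposition}

\begin{proof}
We first check that normal curves are determined by their initial point and covector in the Heisenberg case as well. Here the dual energy $\E^*$ is $C^1$. The control of a normal curve is $v=\df_p\E^*$, where $p:=\lambda\Ad_\gamma$ solves $\dot p=p\ad_v$. In a basis with $[X_1,X_2]=X_3$, this reads
\[
\dot p_3=0,\qquad(\dot p_1,\dot p_2)=p_3\,(-\partial_2\E^*,\partial_1\E^*).
\]
If $p_3=0$, then $p$ is constant. Otherwise, $p$ stays in a level set of the convex function $\E^*$ restricted to a plane $p_3=\mathrm{const}$. If this is the set of minimizers, the field vanishes on it and $p$ is constant. If not, it is a $C^1$ curve on which the field is continuous, tangent, and nowhere zero. In all cases $p$ is unique, and hence so is $\gamma$.

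By Kantorovich duality \cite[Theorem~5.10]{Vi}, there is a locally Lipschitz function $\psi$ such that every optimal plan is concentrated on pairs $(x,y)$ for which $x$ minimizes $\frac12d(\cdot,y)^2-\psi$. Since $V=\g$, Rademacher's theorem shows that $\psi$ is differentiable $\mu$-almost everywhere. Let $(x,y)$ be such a pair, with $\psi$ differentiable at $x$. Let $\gamma:[0,1]\to G$ be a geodesic from $x$ to $y$, with control $v$.

For $v'\in L^\infty([0,1],\g)$ and $\epsilon\in(0,1)$, the curve that has control $v+\epsilon v'$ and ends at $y$ starts at
\[
x_\epsilon=\exp\Big(-\epsilon\int_0^1\Ad_\gamma v'\,\df s+o(\epsilon)\Big)\,x.
\]
By the minimality of $x$ and the convexity of $\E$,
\[
\psi(x_\epsilon)-\psi(x)\leq\int_0^1\big(\E(v+\epsilon v')-\E(v)\big)\df s\leq\epsilon\int_0^1\big(\E(v+v')-\E(v)\big)\df s.
\]
Set $\lambda:=-\df_x\psi\circ\df R_x$, where $R_x$ is the right translation. Dividing by $\epsilon$ and letting $\epsilon\to0$, we get $\int\lambda\Ad_\gamma v'\leq\int(\E(v+v')-\E(v))$ for all $v'$. Thus $\gamma$ is normal with covector $\lambda$.

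Consequently $\gamma$, and with it $y$, is determined by $x$. So all optimal plans are induced by the same map. The last assertion follows from the same argument with $y=1_G$ and $\psi=\frac12d(\cdot,1_G)^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ai} M. Aizenman, \emph{On vector fields as generators of flows: a counterexample to Nelson's conjecture}, Ann. of Math. 107 (1978).

\bibitem{ABC} G. Alberti, S. Bianchini, and G. Crippa, \emph{Structure of level sets and Sard-type properties of Lipschitz maps}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 12 (2013).

\bibitem{AKP} L. Ambrosio, B. Kirchheim, and A. Pratelli, \emph{Existence of optimal transport maps for crystalline norms}, Duke Math. J. 125 (2004).

\bibitem{AR} L. Ambrosio and S. Rigot, \emph{Optimal mass transportation in the Heisenberg group}, J. Funct. Anal. 208 (2004).

\bibitem{AF} D. Azagra and J. Ferrera, \emph{Every closed convex set is the set of minimizers of some $C^\infty$-smooth convex function}, Proc. Amer. Math. Soc. 130 (2002).

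\bibitem{BCL} K. Ball, E. Carlen, and E. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. 115 (1994).

\bibitem{BB} P. Bernard and B. Buffoni, \emph{The Monge problem for supercritical Ma\~n\'e potentials on compact manifolds}, Adv. Math. 207 (2006).

\bibitem{BC} S. Bianchini and F. Cavalletti, \emph{The Monge problem for distance cost in geodesic spaces}, Comm. Math. Phys. 318 (2013).

\bibitem{Br} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991).

\bibitem{CDP} T. Champion and L. De Pascale, \emph{The Monge problem in $\R^d$}, Duke Math. J. 157 (2011).

\bibitem{CK} R. Colombo and A. Kumar, \emph{Sharpness of the Osgood criterion for the continuity equation with divergence-free vector fields}, arXiv:2601.12096.

\bibitem{DPR} L. De Pascale and S. Rigot, \emph{Monge's transport problem in the Heisenberg group}, Adv. Calc. Var. 4 (2011).

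\bibitem{FM} M. Feldman and R. McCann, \emph{Monge's transport problem on a Riemannian manifold}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem{GM} W. Gangbo and R. McCann, \emph{The geometry of optimal transportation}, Acta Math. 177 (1996).

\bibitem{Ku} A. Kumar, \emph{Nonuniqueness of trajectories on a set of full measure for Sobolev vector fields}, arXiv:2301.05185.

\bibitem{LMV} C. Laurent-Gengoux, E. Miranda, and P. Vanhaecke, \emph{Action-angle coordinates for integrable systems on Poisson manifolds}, Int. Math. Res. Not. (2011), arXiv:0805.1679.

\bibitem{LNP} E. Le Donne, S. Nicolussi Golo, and N. Paddeu, \emph{Normal curves in sub-Finsler Lie groups: Branching for strongly convex norms and face stability for polyhedral norms}, arXiv:2510.26261.

\bibitem{Lin} H. Lin, \emph{Sub-Finslerian interpolation inequalities}, arXiv:2607.16817.

\bibitem{LMX} G. Liu, M. Magnabosco, and Y. Xia, \emph{On the existence of $L^p$-optimal transport maps for norms on $\R^N$}, arXiv:2410.22576.

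\bibitem{MR} M. Magnabosco and T. Rossi, \emph{Sub-Finsler Carnot groups do not satisfy the curvature-dimension condition}, arXiv:2612.07494.

\bibitem{Ma} R. Ma\~n\'e, \emph{On the minimizing measures of Lagrangian dynamical systems}, Nonlinearity 5 (1992).

\bibitem{Mc} R. McCann, \emph{Polar factorization of maps on Riemannian manifolds}, Geom. Funct. Anal. 11 (2001).

\bibitem{Mi} J. Milnor, \emph{Fubini foiled: Katok's paradoxical example in measure theory}, Math. Intelligencer 19 (1997).

\bibitem{Oh} S. Ohta, \emph{Finsler interpolation inequalities}, Calc. Var. Partial Differential Equations 36 (2009).

\bibitem{Pr} A. Pratelli, \emph{On the equality between Monge's infimum and Kantorovich's minimum in optimal mass transportation}, Ann. Inst. H. Poincar\'e Probab. Statist. 43 (2007).

\bibitem{RS} T. Rajala and K.-T. Sturm, \emph{Non-branching geodesics and optimal maps in strong $CD(K,\infty)$-spaces}, Calc. Var. Partial Differential Equations 50 (2014).

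\bibitem{Vi} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\end{thebibliography}

\end{document}
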